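\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Fibonacci bound for the volume of varieties of general type that cover a toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical model of a smooth projective $n$-fold $V$ of general type is a finite cover of a toric variety from which its canonical class is pulled back. Let $\delta$ be the complexity of such a cover, for instance the rank of the canonical ring over a homogeneous system of parameters. Put $c=12(n+1)^2\delta^4$ and let $F_k$ be the Fibonacci numbers. We prove that $\vol(V)\ge c^{-nF_{n+3}}$ and that $|mK_V|$ is birational for $m\ge c^{F_{n+3}}$. Thus, unless $\delta$ is doubly exponential in $n$, smooth varieties cannot reach the Sylvester rate $2^{-2^n}$ that occurs for klt varieties.
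\end{abstract}

\section{Introduction}

How small can the canonical volume of a smooth complex projective variety of general type be? In dimension three the answer is $\frac1{420}$, the volume of $X_{46}\subset\PP(4,5,6,7,23)$. This was proved for $\chi(\mathcal O)=1$ by Zhu \cite{Zhu}, for $\chi(\mathcal O)\le1$ by J.A. Chen and M. Chen \cite{CC}, and recently in general by Bie, Du and Yu \cite{BDY}.

In every dimension $n$ there is a positive minimum, by Hacon--M$^{\rm c}$Kernan \cite{HM}, Takayama \cite{Tak} and Tsuji \cite{Tsu}, and one wants to know how fast it decays. If klt singularities are allowed, Sylvester's sequence gives volumes below $2^{-2^n}$ (Koll\'ar \cite{Ko} for pairs, Totaro--Wang \cite{TW} for varieties). For smooth varieties, Esser, Totaro and Wang \cite{ETW} obtained volumes below $2^{-2^{n/2}}$. The boundedness theorems do not say whether the difference between these two rates is real.

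We show that it is real for all covers of toric varieties of moderate degree. No condition is placed on the monodromy group or on the branch divisor.

Let $X$ be the canonical model of $V$. A \emph{toric presentation} of $V$ consists of a finite surjective morphism $\pi:X\to Z$ to a normal projective toric variety and a rational $q$-canonical form $\omega\ne0$, with $q\ge1$, such that
\[
\dv_X(\omega)=q\,\pi^*L
\]
for a torus-invariant $\Q$-Cartier $\Q$-divisor $L$ on $Z$. Its \emph{complexity} is $\delta=q\deg\pi$.

Every $V$ has a toric presentation. Indeed, a homogeneous system of parameters of the canonical ring defines a finite morphism from $X$ to a weighted projective space. Let $q$ be the greatest common divisor of the degrees of the parameters, and let $\omega$ be a Laurent monomial in them of degree $q$. Then $\delta$ is the rank of the canonical ring over the polynomial ring generated by the parameters.

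Let $F_1=F_2=1$ and $F_{k+1}=F_k+F_{k-1}$. Our result is as follows.

\begin{maintheorem}\label{main}
Let $V$ be a smooth projective $n$-fold of general type with a toric presentation of complexity $\delta$, and put $c=12(n+1)^2\delta^4$. Then
\[
\vol(V)\ge c^{-nF_{n+3}},
\]
and $|mK_V|$ defines a birational map for every integer $m\ge c^{F_{n+3}}$.
\end{maintheorem}

Let $\varphi=1.618\ldots$ be the golden ratio. Since $F_{n+3}\le3\varphi^n$, we get the following.

\begin{corollary}
If $\vol(V)\le2^{-2^n}$, then the complexity of every toric presentation of $V$ satisfies
\[
12(n+1)^2\delta^4\ \ge\ 2^{(2/\varphi)^n/(3n)}.
\]
In particular this holds for the rank of the canonical ring over any homogeneous system of parameters.
\end{corollary}

In the examples below, $s_1,s_2,\ldots=2,3,7,43,\ldots$ is Sylvester's sequence and $u_k=s_1\cdots s_k$. Thus $\sum_{i\le k}1/s_i=1-1/u_k$ and $u_k\ge2^{2^{k-1}}$.

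\begin{example}
The 3-fold $X_{46}$ is a double cover of $\PP(4,5,6,7)$. This is a toric presentation of complexity $2$.
\end{example}

\begin{example}
The analogous statement for klt pairs is false. Koll\'ar's pair $\bigl(\PP^n,\sum_{i=1}^{n+2}(1-\frac1{s_i})H_i\bigr)$, with general hyperplanes $H_i$, has volume $u_{n+2}^{-n}\le2^{-n2^{n+1}}$. Its log canonical ring is $\C[x_1,\ldots,x_{n+2}]/(\sum x_i^{s_i})$, which has rank $2$ over a polynomial ring.
\end{example}

\begin{example}\label{etw}
Doubly exponential decay does occur in bounded complexity, as a hypersurface of the kind used in \cite{ETW} shows. Let $n=2k-1\ge3$ and $u=u_k$, and take a general
\[
X_{2u}\subset\PP\Bigl(1,\frac u{s_1},\frac u{s_1},\ldots,\frac u{s_k},\frac u{s_k}\Bigr).
\]
For $0<j<u$ the sum of fractional parts $\{j/u\}+\sum_i\{j/s_i\}$ is a positive integer. So the ambient space is canonical by the Reid--Tai criterion \cite{Re}. The hypersurface is canonical too, because $|\mathcal O(2u)|$ is base point free. It has $K=\mathcal O(1)$ and volume $2/u^{n-2}$. Omitting one variable of weight $u/2$ gives a presentation of complexity $4$.
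\end{example}

The main idea is as follows. If the polytope of $L$ is very small, Dirichlet's approximation theorem produces a lattice vector whose formal log discrepancy is zero. Used in the usual way, this gives a recursion of Sylvester type. That is the method of Hensley \cite{He} and Lagarias--Ziegler \cite{LZ} for lattice polytopes; see also Averkov \cite{Av}. We approximate the most expensive coordinate only roughly. The resulting vector need not come from a divisor, but it can be corrected by one step along a ray of $Z$. The Riemann--Hurwitz formula on a disc shows that, on some sheet of the cover, this step costs at most $1$. This is harmless for klt singularities but contradicts canonical ones. Saving one coordinate at each stage turns Sylvester's recursion into Fibonacci's.

The theorem does not settle the problem for all varieties of general type, because we cannot remove the dependence on $\delta$. Nor do we claim that $\varphi$ is optimal: for fixed complexity $\delta\ge4$, the theorem and Example \ref{etw} place the true growth rate between $\sqrt2$ and $\varphi$.

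\section{Set up}

The canonical model $X$ exists by \cite{BCHM}. The divisor $K_X$ is ample, and $H^0(X,mK_X)=H^0(V,mK_V)$ for all $m\ge0$. Fix a toric presentation and put $g=\deg\pi$, so that $\delta=qg$. Let $T=(\C^*)^n\subset Z$ be the torus, with coordinates $x=(x_1,\ldots,x_n)$.

\medskip\noindent\textbf{The polytope $P$.}
Write $L=\sum l_\rho D_\rho$, where $\rho\in\Z^n$ runs through the primitive generators of the rays of $Z$. Since $L$ is ample,
\[
P=\{u\in\R^n:\ip u\rho+l_\rho\ge0\text{ for all }\rho\}
\]
is an $n$-dimensional rational polytope. For rational $u\in P$ and sufficiently divisible $m$,
\begin{equation}\label{regular}
x^{mu}\omega^{m/q}\in H^0(V,mK_V).
\end{equation}
Let $b_\rho$ be the denominator of $l_\rho$. A prime divisor of $X$ above $D_\rho$, with ramification index $e\le g$, has the integer coefficient $qel_\rho$ in $\dv_X(\omega)$. Hence $b_\rho\le\delta$. The affine functions
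\[
f_\rho(u)=b_\rho\bigl(\ip u\rho+l_\rho\bigr)
\]
have integer coefficients. Put
\[
\kappa=\max_{u\in P}\ \min_\rho f_\rho(u)>0,
\]
and fix a rational point $p\in P$ where the maximum is attained. The number $1/\kappa$ is a variant of the $\Q$-codegree of \cite{DHNP}. Our task is to bound $\kappa$ from below.

\medskip\noindent\textbf{The polytope $Q$.}
Put $d\log x=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$ and
\[
J=(d\log x)^q/\omega\in\C(X).
\]
On $\pi^{-1}(T)$ the form $\omega$ has no zeros or poles. So $J$ is regular there, and its divisor is $q$ times the ramification divisor. The norm of $J$ is a nonzero Laurent polynomial $\Psi=\sum c_ux^u$. By purity of the branch locus, $\pi$ is \'etale over $T\setminus\{\Psi=0\}$. Let $Q$ be the Newton polytope of $\Psi$.

\medskip\noindent\textbf{The sheets at a vertex.}
For a vertex $\mu$ of $Q$, set
\begin{align*}
\sigma_\mu&=\{\nu\in\R^n:\ip\mu\nu\le\ip u\nu\text{ for all }u\in Q\},\\
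\Omega_\mu&=\Bigl\{x\in T:\sum_{u\ne\mu}|c_ux^u|<|c_\mu x^\mu|\Bigr\}.
\end{align*}
The $\sigma_\mu$ are closed rational cones that cover $\R^n$. The set $\Omega_\mu$ is the preimage under $\log|\cdot|$ of a nonempty convex open set. So $\pi_1(\Omega_\mu)=\Z^n$, where $\nu$ corresponds to the loop $\tau\mapsto\tau^\nu x$, $|\tau|=1$. Moreover,
\begin{equation}\label{stable}
\tau^\nu\,\Omega_\mu\subset\Omega_\mu\qquad\text{for }\nu\in\sigma_\mu\cap\Z^n,\ 0<|\tau|\le1.
\end{equation}

As $\Psi$ has no zero on $\Omega_\mu$, the map $\pi$ is a topological covering over it. We call the connected components $Y_j$ of $\pi^{-1}(\Omega_\mu)$ the \emph{sheets at $\mu$}. The sheet $Y_j$ corresponds to a sublattice $\Lambda_j\subset\Z^n$ of index $g_j$. We have $g_j\Z^n\subset\Lambda_j$ and $\sum_jg_j=g$.

Define a linear form $\alpha_j$ on $\R^n$ by requiring that, for $\nu\in\Lambda_j=\pi_1(Y_j)$, the winding number of $J$ along $\nu$ be $-q\alpha_j(\nu)$. Then
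\begin{equation}\label{trace}
qg_j\,\alpha_j(\Z^n)\subset\Z,\qquad q\sum_jg_j\,\alpha_j(\nu)=-\ip\mu\nu .
\end{equation}
For the second formula it is enough to take $\nu\in\bigcap_j\Lambda_j$. The loop $\nu$ then has $g_j$ closed lifts to $Y_j$. The product of $J$ over all the lifts is $\Psi$, whose winding number is $\ip\mu\nu$.

\section{Some lemmas}

In the first two lemmas we fix a vertex $\mu$ of $Q$. The first is a version, for covers, of the inequality that defines the Fine interior of a polytope \cite[Appendix to \S4]{Re}. The constant $1$ in it comes from the smoothness of $V$.

\begin{lemma}\label{fine}
Let $Y_j$ be a sheet at $\mu$ and let $u\in P$. Then
\[
\alpha_j(\nu)+\ip u\nu\ge1\qquad\text{for every nonzero }\nu\in\Lambda_j\cap\sigma_\mu .
\]
Consequently $\alpha_j(\nu)+\ip u\nu\ge0$ for every $\nu\in\sigma_\mu$.
\end{lemma}

\begin{proof}
We may assume that $u$ is rational. Complete $\nu$ to a basis $\nu,\nu_2,\ldots,\nu_n$ of $\Q^n$ and pick $x^0\in\Omega_\mu$. For $0<|\tau|<1$ and $z=(z_2,\ldots,z_n)$ in a small polydisc, put
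\[
\Phi(\tau,z)=\tau^\nu\exp(z_2\nu_2+\cdots+z_n\nu_n)\,x^0 .
\]
By \eqref{stable} this lies in $\Omega_\mu$. Since $\nu\in\Lambda_j$, the map lifts to a map $\widetilde\Phi$ into $Y_j$.

The vector $\nu$ lies in a cone of the fan of $Z$, so $\Phi$ extends holomorphically across $\tau=0$ as a map to the corresponding affine chart. As $\pi$ is finite, $\widetilde\Phi$ extends as a map to $X$, by Riemann's extension theorem. It is a local isomorphism for $\tau\ne0$, so it induces a meromorphic map to $V$. That map is holomorphic outside codimension two. Therefore the pull-back of the form \eqref{regular} is holomorphic.

This form equals $x^{mu}J^{-m/q}(d\log x)^m$. The function $J\circ\widetilde\Phi$ is meromorphic and has no zero or pole with $\tau\ne0$. So its order along $\tau=0$ is its winding number $-q\alpha_j(\nu)$. The pull-back of $d\log x$ is a nonzero constant times $\frac{d\tau}\tau\wedge dz_2\wedge\cdots\wedge dz_n$. Comparing orders along $\tau=0$ gives
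\[
m\bigl(\ip u\nu+\alpha_j(\nu)-1\bigr)\ge0 .
\]
The last assertion follows by homogeneity and continuity.
\end{proof}

The next lemma goes in the opposite direction. The ray $\rho$ in it need not lie in $\sigma_\mu$.

\begin{lemma}\label{step}
Let $\rho$ be a ray of $Z$.
\begin{enumerate}
\item[(i)] There are a sheet $Y_j$ at $\mu$ and an integer $e$ with $1\le e\le g_j$ such that
\[
e\rho\in\Lambda_j\qquad\text{and}\qquad e\bigl(\alpha_j(\rho)-l_\rho\bigr)\le1 .
\]
\item[(ii)] We have $f_\rho(\mu/\delta)\ge-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the coordinates $x=(t,y)$ so that $\rho=(1,0,\ldots,0)$. Then $Z$ contains the chart $\C\times(\C^*)^{n-1}$, in which $D_\rho=\{t=0\}$. Let $X^0$ be its preimage in $X$. For sufficiently divisible $m$, the form $\omega'=t^{-ml_\rho}\omega^{m/q}$ has no zeros or poles on $X^0$.

The singular locus of $X^0$ has dimension at most $n-2$. So the general fibre $C$ of $y:X^0\to(\C^*)^{n-1}$ misses it, and $y$ is a submersion along $C$. Thus $C$ is a smooth curve, possibly disconnected, and $t:C\to\C$ is finite of degree $g$. The function
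\[
h=\frac{(dt\wedge d\log y)^m}{\omega'}=t^{m(1+l_\rho)}J^{m/q}
\]
is holomorphic on $C$, and its divisor there is $m$ times the ramification divisor of $t|_C$.

Take $(t_0,y_0)\in\Omega_\mu$ with $y_0$ general, let $C$ be the fibre over $y_0$, and put $S=C\cap\{|t|\le|t_0|\}$. This is a compact Riemann surface with boundary. The circle $|t|=|t_0|$, $y=y_0$ lies in $\Omega_\mu$ and represents $\rho$. So each boundary circle $\Gamma$ of $S$ lies in a sheet $Y_{j(\Gamma)}$, and its degree $e_\Gamma$ over that circle satisfies $e_\Gamma\rho\in\Lambda_{j(\Gamma)}$. The degrees of the circles lying in $Y_j$ add up to $g_j$.

By the Riemann--Hurwitz formula, $h$ has $m(g-\chi_{\rm top}(S))$ zeros on $S$. By the argument principle, it has $m\sum_\Gamma e_\Gamma\bigl(1+l_\rho-\alpha_{j(\Gamma)}(\rho)\bigr)$ zeros. Since $\sum_\Gamma e_\Gamma=g$, we obtain
\begin{equation}\label{euler}
\sum_\Gamma e_\Gamma\bigl(\alpha_{j(\Gamma)}(\rho)-l_\rho\bigr)=\chi_{\rm top}(S).
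\end{equation}
Every component of $S$ has nonempty boundary, and hence Euler number at most $1$. So $\chi_{\rm top}(S)$ is at most the number of boundary circles. Some term of \eqref{euler} is therefore at most $1$, which proves (i).

By \eqref{trace}, the left side of \eqref{euler} equals $-\ip\mu\rho/q-gl_\rho$. The right side is at most $g$. Hence $\ip{\mu/\delta}\rho+l_\rho\ge-1$, and (ii) follows from $b_\rho\le\delta$.
\end{proof}

\begin{lemma}\label{inside}
The lattice polytope $Q$ has dimension $n$. If $0<\theta\le\kappa/(\kappa+\delta)$, then
\[
(1-\theta)p+\frac\theta\delta\,Q\subset P .
\]
\end{lemma}

\begin{proof}
If $\dim Q<n$, some nonzero $\nu\in\Z^n$ is constant on $Q$. For any vertex $\mu$ and any sheet $Y_j$ at $\mu$, both $g_j\nu$ and $-g_j\nu$ then lie in $\Lambda_j\cap\sigma_\mu$. Adding the two inequalities of Lemma \ref{fine} gives $0\ge2$, which is absurd.

By Lemma \ref{step}(ii), $f_\rho\ge-\delta$ on $Q/\delta$. So $f_\rho\ge(1-\theta)\kappa-\theta\delta\ge0$ on the displayed set, for every $\rho$.
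\end{proof}

\section{The proof of Main Theorem \ref{main}}

Consider the functions $f_\rho$ with $f_\rho(p)=\kappa$. The convex hull of their linear parts contains $0$, since otherwise we could increase all of them by moving $p$. By Carath\'eodory's theorem there are $N\le n+1$ of them, say $f_1,\ldots,f_N$, and real numbers $d_1\ge\cdots\ge d_N>0$ such that
\begin{equation}\label{weights}
\sum_id_i=1,\qquad f_i(p)=\kappa,\qquad\sum_id_if_i=\kappa\ \text{ identically}.
\end{equation}
In particular $d_1\ge1/(n+1)$. We write $\rho_i,b_i,l_i$ for the data belonging to $f_i$, and put $d=(d_1,\ldots,d_N)$ and $d_{N+1}=0$.

For $w\in\R^N$, a vertex $\mu$ of $Q$ and a sheet $Y_j$ at $\mu$, put
\[
\Sigma(w)=\sum_iw_i,\qquad v(w)=\sum_iw_ib_i\rho_i,\qquad
\beta_j(w)=\alpha_j(v(w))-\sum_iw_ib_il_i ,
\]
and let $\mu_i=\delta f_i(\mu/\delta)$. By Lemma \ref{step}(ii) and \eqref{weights},
\begin{equation}\label{mu}
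\mu_i\in\Z,\qquad\mu_i\ge-\delta^2,\qquad\sum_id_i\mu_i=\delta\kappa .
\end{equation}
Formula \eqref{trace} becomes
\begin{equation}\label{trace2}
qg_j\,\beta_j(\Z^N)\subset\Z,\qquad\sum_jqg_j\,\beta_j(w)=-\sum_i\mu_iw_i .
\end{equation}
We have $v(w)\in\sigma_\mu$ exactly when $\mu$ maximizes $-\sum_i\mu_iw_i$ among the vertices of $Q$. Finally, \eqref{weights} gives
\begin{equation}\label{beta}
\alpha_j(v(w))+\ip p{v(w)}=\beta_j(w)+\kappa\,\Sigma(w).
\end{equation}

Set
\[
\eta=\frac1{12(n+1)\delta^4}=\frac{n+1}{c}.
\]
The following claim is the central step. Its point is that one index is exempt from the last condition.

\begin{claim}\label{key}
Assume $\kappa\le1$, and let $1\le k\le N$. There are no $\lambda>0$ and $\xi\in\Z^N$ with $\Sigma(\xi)\ge1$ such that $\varepsilon=\lambda d-\xi$ satisfies
\[
\lambda\kappa\le\eta,\qquad|\varepsilon_i|\le\eta\ \text{ for all }i,\qquad
\varepsilon_i\ge-\eta d_i\ \text{ for all }i\ne k .
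\]
\end{claim}

\begin{proof}
Suppose that they exist. Let $\mathbf e_k$ be the $k$-th basis vector and put $w_s=-\xi+s\,\mathbf e_k$ for $0\le s<1$. Then $\Sigma(w_s)<0$. For each vertex $\mu$ of $Q$, put
\[
G_\mu(s)=-\sum_i\mu_i(w_s)_i=A_\mu+B_\mu s .
\]
By \eqref{mu}, $A_\mu$ is an integer and $B_\mu=-\mu_k\le\delta^2$.

\smallskip
\emph{Step 1: two estimates.} Suppose that $\mu$ maximizes $G_\mu(s)$ for a given $s$. Then $v(w_s)\in\sigma_\mu$. By Lemma \ref{fine}, \eqref{beta} and \eqref{trace2},
\begin{equation}\label{lower}
\beta_j(w_s)\ge0\ \text{ for all sheets at }\mu,\qquad\text{and so}\qquad G_\mu(s)\ge0 .
\end{equation}

For an upper estimate, write $w_\eta=w'-(\lambda+\eta)d$, where $w'=\varepsilon+\eta d+\eta\,\mathbf e_k$. By hypothesis the entries of $w'$ are nonnegative, and $\Sigma(w')\le(N+2)\eta$. By \eqref{mu}, every vertex $\mu$ satisfies
\begin{equation}\label{upper}
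G_\mu(\eta)\le\delta^2(N+2)\eta+(\lambda+\eta)\delta\kappa\le(n+5)\delta^2\eta\le\tfrac12 .
\end{equation}

\smallskip
\emph{Step 2: one vertex is maximal on the whole interval $I=[3\eta,\frac1{2\delta^2}]$.} Let $s\in I$. If $A_\mu\le-1$, then $G_\mu(s)\le-1+\delta^2s<0$. If $A_\mu\ge1$, then \eqref{upper} gives $B_\mu\le(\frac12-A_\mu)/\eta<0$, and so
\[
G_\mu(s)\le A_\mu+3(\tfrac12-A_\mu)<0 .
\]
By \eqref{lower}, the maximum at $s$ is attained only by vertices with $A_\mu=0$. Among these, fix one with $B_\mu$ largest. It is maximal for every $s\in I$. From now on all sheets are taken at this $\mu$.

\smallskip
\emph{Step 3: $\beta_j(\xi)=0$ for every sheet.} For $s\in I$, the numbers $qg_j\beta_j(w_s)$ are nonnegative by \eqref{lower}. Their sum is $B_\mu s\le\delta^2s$ by \eqref{trace2}. Both $3\eta$ and $6\eta$ lie in $I$, and $-\xi=2w_{3\eta}-w_{6\eta}$. Therefore
\[
|qg_j\beta_j(\xi)|\le6\delta^2\eta<1 .
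\]
The number $qg_j\beta_j(\xi)$ is an integer by \eqref{trace2}, so it is zero.

\smallskip
\emph{Step 4: the contradiction.} Apply Lemma \ref{step}(i) to the ray $\rho_k$, obtaining a sheet $Y_j$ and an integer $e$. Since $e\rho_k\ne0$, we can choose $M\in\{2\delta^2g_j,\,4\delta^2g_j\}$ so that
\[
\nu=-Mv(\xi)+e\rho_k\ne0 .
\]
Then $\nu\in\Lambda_j$. Put $s=e/(b_kM)$, so that $\nu=v(Mw_s)$. From $1\le e\le g_j\le\delta$ and $1\le b_k\le\delta$ we get
\[
3\eta\le\frac1{4\delta^4}\le s\le\frac1{2\delta^2}.
\]
So $\nu\in\sigma_\mu$ by Step 2. Lemma \ref{fine}, \eqref{beta} and Step 3 now give
\[
1\le\beta_j(Mw_s)+\kappa M\,\Sigma(w_s)<\beta_j(Mw_s)
=\beta_j\Bigl(\frac e{b_k}\,\mathbf e_k\Bigr)=e\bigl(\alpha_j(\rho_k)-l_k\bigr)\le1 .
\]
This is a contradiction.
\end{proof}

\begin{claim}\label{recursion}
Assume $\kappa\le1$. For $1\le k\le N$,
\[
\max(d_{k+1},\kappa)>\eta^k\,d_1\prod_{1<i<k}d_i .
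\]
\end{claim}

\begin{proof}
Let $\|\cdot\|$ denote the distance to the nearest integer. There is an integer $r$ with
\[
1\le r\le\eta^{-(k-1)}\prod_{1<i<k}d_i^{-1},\qquad
\Bigl\|\frac{rd_i}{d_1}\Bigr\|\le\eta d_i\quad(1<i<k),\qquad
\Bigl\|\frac{rd_k}{d_1}\Bigr\|\le\eta .
\]
For $k=1$ take $r=1$. For $k\ge2$ this is Dirichlet's theorem, in the form given by Minkowski's theorem on linear forms.

Put $\lambda=r/d_1$ and let $\xi_i\ge0$ be the integer nearest to $\lambda d_i$. Then $\xi_1=r$, so $\varepsilon_1=0$ and $\Sigma(\xi)\ge1$. If the claimed inequality fails, then $\lambda\kappa\le\eta$ and $0<\lambda d_i\le\eta$ for all $i>k$. For these $i$ we get $\xi_i=0$ and $0<\varepsilon_i\le\eta$. So $\lambda$ and $\xi$ contradict Claim \ref{key}.
\end{proof}

\begin{claim}\label{kappa}
We have $\kappa\ge\kappa_0:=c^{\,1-F_{n+3}}/(n+1)$.
\end{claim}

\begin{proof}
Suppose not. Then $\kappa<d_1c^{\,1-F_{n+3}}\le1$. We show by induction that
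\[
d_k\ge d_1c^{\,1-F_{k+1}}\qquad(1\le k\le N+1).
\]
This is trivial for $k=1$. Assume it for all indices up to some $k\le N$. Since $\eta\ge\eta d_1\ge1/c$, Claim \ref{recursion} gives $\max(d_{k+1},\kappa)>d_1c^{-E}$, where
\[
E=k+\sum_{i=1}^{k-1}(F_{i+1}-1)=F_{k+2}-1 .
\]
As $F_{k+2}\le F_{n+3}$, the maximum cannot be $\kappa$. Hence $d_{k+1}>d_1c^{\,1-F_{k+2}}$, which completes the induction. The last case contradicts $d_{N+1}=0$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Since $\kappa_0\le\min(\kappa,1)$, we may take $\theta=\kappa_0/(2\delta)$ in Lemma \ref{inside}. So $P\supset u_0+\gamma Q$ for a rational point $u_0$, where
\[
\gamma=\frac{\kappa_0}{2\delta^2}\ge6(n+1)\,c^{-F_{n+3}} .
\]

Replace $V$ by a smooth birational model on which the monomials $x^\mu$, with $\mu$ a vertex of $Q$, define a morphism $\psi$. It is generically finite because $\dim Q=n$. Its hyperplane class is
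\[
H=-\sum_D\Bigl(\min_\mu\operatorname{ord}_Dx^\mu\Bigr)D ,
\]
where $D$ runs through the prime divisors of $V$. Applying \eqref{regular} to the points $u_0+\gamma\mu$ gives
\[
\dv_V\bigl(x^{mu_0}\omega^{m/q}\bigr)\ge m\gamma H
\]
for sufficiently divisible $m$. Thus $K_V-\gamma H$ is $\Q$-linearly equivalent to an effective divisor, and
\[
\vol(V)\ge\gamma^nH^n\ge\gamma^n\ge c^{-nF_{n+3}} .
\]

Now let $m\ge c^{F_{n+3}}$ be any integer. Then $(m-1)\gamma\ge3(n+1)>2n$. So we can write
\[
(m-1)K_V\sim_\Q2nH+A+B
\]
with $A$ an ample $\Q$-divisor and $B$ an effective one. Let $U\subset V$ be a dense open set that misses $B$ and on which $\psi$ is quasi-finite. Take distinct points $z_1,z_2\in U$. Let $\Delta_i\sim_\Q nH$ be $n$ times the average of a large number of general hyperplane sections through $\psi(z_i)$, pulled back to $V$.

Each $\Delta_i$ has multiplicity at least $n$ at $z_i$. By Bertini's theorem, $(V,\Delta_1+\Delta_2)$ is klt away from the fibres of $\psi$ through $z_1$ and $z_2$. So $z_1$ and $z_2$ are isolated zeros of the multiplier ideal $\mathcal J=\mathcal J(\Delta_1+\Delta_2+B)$. Nadel's vanishing theorem \cite[Theorem 9.4.8]{La} gives $H^1(V,\mathcal O_V(mK_V)\otimes\mathcal J)=0$. Hence $|mK_V|$ separates $z_1$ and $z_2$, and so it defines a birational map.
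\end{proof}

\begin{thebibliography}{99}
\bibitem{Av} G. Averkov, {\it On the size of lattice simplices with a single interior lattice point}. SIAM J. Discrete Math. {\bf 26} (2012), 515--526.

\bibitem{BDY} P. Bie, P. Du and Z. Yu, {\it The minimum canonical volume of threefolds of general type}. arXiv:2611.12786.

\bibitem{BCHM} C. Birkar, P. Cascini, C.D. Hacon and J. M$^{\rm c}$Kernan, {\it Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem{CC} J.A. Chen and M. Chen, {\it Explicit birational geometry of 3-folds of general type, II}. J. Differential Geom. {\bf 86} (2010), 237--271.

\bibitem{DHNP} S. Di Rocco, C. Haase, B. Nill and A. Paffenholz, {\it Polyhedral adjunction theory}. Algebra Number Theory {\bf 7} (2013), 2417--2446.

\bibitem{ETW} L. Esser, B. Totaro and C. Wang, {\it Varieties of general type with doubly exponential asymptotics}. Trans. Amer. Math. Soc. Ser. B {\bf 10} (2023), 288--309.

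\bibitem{HM} C.D. Hacon and J. M$^{\rm c}$Kernan, {\it Boundedness of pluricanonical maps of varieties of general type}. Invent. Math. {\bf 166} (2006), 1--25.

\bibitem{He} D. Hensley, {\it Lattice vertex polytopes with interior lattice points}. Pacific J. Math. {\bf 105} (1983), 183--191.

\bibitem{Ko} J. Koll\'ar, {\it Log surfaces of general type; some conjectures}. Contemp. Math. {\bf 162} (1994), 261--275.

\bibitem{LZ} J.C. Lagarias and G.M. Ziegler, {\it Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}. Canad. J. Math. {\bf 43} (1991), 1022--1035.

\bibitem{La} R. Lazarsfeld, {\it Positivity in algebraic geometry II}. Springer, Berlin, 2004.

\bibitem{Re} M. Reid, {\it Young person's guide to canonical singularities}. Proc. Sympos. Pure Math. {\bf 46} (1987), 345--414.

\bibitem{Tak} S. Takayama, {\it Pluricanonical systems on algebraic varieties of general type}. Invent. Math. {\bf 165} (2006), 551--587.

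\bibitem{TW} B. Totaro and C. Wang, {\it Varieties of general type with small volume}. arXiv:2104.12200.

\bibitem{Tsu} H. Tsuji, {\it Pluricanonical systems of projective varieties of general type II}. Osaka J. Math. {\bf 44} (2007), 723--764.

\bibitem{Zhu} L. Zhu, {\it The sharp lower bound for the volume of 3-folds of general type with $\chi(\mathcal O_X)=1$}. Math. Z. {\bf 261} (2009), 123--141.
\end{thebibliography}
\end{document}
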